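\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\pn}{\phi_{\neq}}
\newcommand{\pz}{\langle\phi\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ny}[1]{\lVert#1\rVert_{L^2_y}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Kuramoto--Sivashinsky with shear on any torus]{The two-dimensional Kuramoto--Sivashinsky equation with a shear flow: arbitrary periods and the sharp stability threshold}
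\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kuramoto--Sivashinsky equation on a two-dimensional torus, advected by a shear flow of amplitude $A$. We prove that every $L^2$ datum gives a global solution once $A$ is large. The periods are arbitrary, so there may be any number of growing modes in both directions, and the profile may be any bounded function that is not constant on an interval. We also determine, up to constants independent of the profile, how large the data can be before the nonlinear enhanced dissipation estimate fails. For a smooth profile whose critical points have maximal order $m$, this threshold is $A^{1/(m+3)}$.
\end{abstract}

\keywords{Kuramoto--Sivashinsky, shear flow, global existence, enhanced dissipation, stability threshold}
\subjclass[2020]{35K25, 35K58, 76E06, 76F25}

\maketitle

\section{Introduction}\label{s:intro}

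The Kuramoto--Sivashinsky equation (KSE) describes long-wave instabilities of interfaces, flame fronts being the standard example. In scalar form it reads
\begin{equation}\label{eq:KSE}
\pa_t\phi+\tfrac12|\nabla\phi|^2+\Delta^2\phi+\Delta\phi=0.
\end{equation}
We pose it on $\T^2=\T_{L_1}\times\T_{L_2}$, where $\T_L=\R/L\mathbb Z$. Each period larger than $2\pi$ brings linearly growing modes in the corresponding direction. The subject of this article is the equation advected by a horizontal shear,
\begin{equation}\label{eq:AKSE}
\pa_t\phi+Au(y)\pa_x\phi+\tfrac12|\nabla\phi|^2+\Delta^2\phi+\Delta\phi=0,\qquad \phi(0)=\phi_0,
\end{equation}
with a real profile $u\in L^\infty(\T_{L_2})$ and an amplitude $A\ge0$. Rescaling time turns \eqref{eq:AKSE} into a problem with viscosity $\nu=A^{-1}$, but we keep the original time variable. By a solution on $[0,T]$ we mean a real-valued weak solution in
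\[
E_T=C([0,T];L^2(\T^2))\cap L^2(0,T;H^2(\T^2)).
\]

In one dimension the KSE is globally well posed and has an absorbing ball \cite{NST85,CEES93,Goo94}. In two dimensions global existence is an open problem; see \cite{AMM26} for a recent account. It is known on thin domains \cite{ST92,Mol00,BKRZ14,KM23}, and for small data when there is at most one growing mode in each direction \cite{AM19,AM21}. Feng and Mazzucato \cite{FM22} obtained it for large data by adding a flow with small dissipation time.

A shear flow is not of that kind, since it does not act on functions of $y$. Coti Zelati, Dolce, Feng and Mazzucato \cite{CZDFM21} nevertheless proved global existence for \eqref{eq:AKSE} with large data and large $A$, under two hypotheses: $L_2<2\pi$, and $u$ is smooth with finitely many critical points, all of finite order. The amplitude required by their proof is exponentially large in a power of the size of the data. The exclusion of transverse growing modes persists in the three-dimensional result of Feng, Shi and Wang \cite{FSW22} and in the survey \cite{MFN25}. Kagei and Wang \cite{KW26} treat Couette flow on $\R^3$, with a damping term that removes all growing modes. For the Cahn--Hilliard equation, where a free energy is available, reduction to one-dimensional dynamics by shear flows is studied in \cite{FFHMQ26}.

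We remove the restriction on $L_2$, replace the hypothesis on $u$ by the weakest one compatible with enhanced dissipation, and make the amplitude polynomial in the data. For $g\in L^2(\T^2)$, let $\langle g\rangle(y)$ be its average in $x$, let $g_{\neq}=g-\langle g\rangle$, and let $\bar g$ be its average over $\T^2$. A \emph{plateau} of $u$ is a nonempty open interval on which $u$ is almost everywhere constant. A critical point has \emph{order} $m\ge2$ if $u^{(m)}$ is the first derivative that does not vanish there.

\begin{theorem}\label{t:main}
Let $L_1,L_2>0$ be arbitrary, and let $u\in L^\infty(\T_{L_2})$ have no plateau. For every $\phi_0\in L^2(\T^2)$ there is $A_0$, depending only on $L_1,L_2,u$ and $\norm{\phi_0}_{L^2}$, such that for $A\ge A_0$ equation \eqref{eq:AKSE} has a unique global solution. Moreover, $\phi-\bar\phi$ is bounded in $L^2$ uniformly in time, and $\pn$ decays exponentially.

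If $u$ is smooth and has finitely many critical points, of order at most $m$, one can take
\[
A_0=C(L_1,L_2,u)\,\big(1+\norm{\phi_0}_{L^2}\big)^{m+3}.
\]
\end{theorem}

This is a consequence of a result that holds for every profile and every amplitude. For $k\in\cK:=\frac{2\pi}{L_1}(\mathbb Z\setminus\{0\})$ set
\[
\Delta_k=\pa_y^2-k^2,\qquad H_k=\Delta_k^2+ikAu(y),
\]
and define the pseudospectral bound
\[
\Psi_k=\inf\big\{\ny{(H_k-i\lambda)g}:\ \lambda\in\R,\ g\in H^4(\T_{L_2};\mathbb C),\ \ny g=1\big\}.
\]
We have $\Psi_{-k}=\Psi_k$. Also $\Psi_k\ge k^4$, because
\begin{equation}\label{eq:real}
\operatorname{Re}\big((H_k-i\lambda)g,g\big)_{L^2_y}=\ny{\Delta_kg}^2.
\end{equation}
Hence the two minima
\begin{equation}\label{eq:defM}
\Lambda=\min_{k\in\cK}\Psi_k,\qquad \cM=\min_{k\in\cK}\frac{\Psi_k^{3/8}}{|k|^{1/2}}
\end{equation}
are attained and positive. Since $|k|\ge2\pi/L_1$, they satisfy
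\begin{equation}\label{eq:ML}
L_1^{-1}\cM^2\le\Lambda^{3/4}.
\end{equation}
The number $\Lambda$ is the linear decay rate. The next two theorems identify $\cM$ as the nonlinear threshold.

\begin{theorem}\label{t:below}
There are absolute constants $c_0,C_0>0$, and constants $\Lambda_0,R_0$ depending only on $L_2$, with the following property. Let $u\in L^\infty(\T_{L_2})$ and $A\ge0$ be such that $\Lambda\ge\Lambda_0$, and let $\norm{\phi_0}_{L^2}\le c_0\cM$. Then the solution of \eqref{eq:AKSE} is global,
\begin{equation}\label{eq:decay}
\norm{\pn(t)}_{L^2}\le C_0\,\e^{-c_0\Lambda t}\norm{\pn(0)}_{L^2}\qquad\text{for all }t\ge0,
\end{equation}
and
\begin{equation}\label{eq:ball}
\sup_{t\ge0}\norm{\phi(t)-\bar\phi(t)}_{L^2}<\infty,\qquad \limsup_{t\to\infty}\ny{\pa_y\pz(t)}\le R_0.
\end{equation}
\end{theorem}

\begin{theorem}\label{t:above}
For every $K\ge1$ there is $C_K$, depending only on $K,L_1,L_2$, with the following property. For every $u\in L^\infty(\T_{L_2})$ and $A\ge0$ there are a smooth datum with $0<\norm{\phi_0}_{L^2}\le C_K\cM$ and a time $t_*$ in the interval of existence of its solution such that
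\[
\norm{\pn(t_*)}_{L^2}\ge K\norm{\phi_0}_{L^2}.
\]
\end{theorem}

So, when $\Lambda\ge\Lambda_0$, the largest ball of data in $L^2$ on which \eqref{eq:decay} holds has radius comparable to $\cM$, uniformly over all shear flows. Enlarging $C_0$ or giving up the decay does not change this. The size of $\cM$ is given by the following statement.

\begin{proposition}\label{p:size}
Fix $L_1,L_2$ and $u\in L^\infty(\T_{L_2})$, and let $A\to\infty$.
\begin{enumerate}
\item[(a)] If $u$ has no plateau, then $\cM\to\infty$. If $u$ has a plateau, then $\cM$ stays bounded.
\item[(b)] Let $u$ be continuous, and strictly monotone on each of finitely many closed arcs covering $\T_{L_2}$. Let $\omega(\delta)$ be the least oscillation of $u$ over an interval of length $\delta$, and define $\ell$ by $A\ell^3\omega(\ell)=1$. Then $\cM\asymp\ell^{-1}$.
\item[(c)] Let $u$ be smooth with finitely many critical points, of maximal order $m<\infty$. Then $\cM\asymp A^{1/(m+3)}$ and $\Lambda\asymp A^{4/(m+4)}$.
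\end{enumerate}
\end{proposition}

Theorem \ref{t:main} follows at once from Theorem \ref{t:below}, inequality \eqref{eq:ML}, and parts (a) and (c). By Theorem \ref{t:above}, if the conclusion is to include \eqref{eq:decay}, then the exponent $m+3$ cannot be lowered and plateaus cannot be allowed.

Theorem \ref{t:above} does not produce a singularity. We do not decide whether solutions above the threshold are global. That question, for all $u$ and $A$, contains the open problem for \eqref{eq:KSE}.

The proof of Theorem \ref{t:below} keeps the decomposition $\phi=\pz+\pn$ and the bootstrap scheme of \cite{CZDFM21}, which goes back to \cite{BH17}. Two things change. First, we control $\pz$ by the background function method of \cite{NST85,CEES93,Goo94} instead of the Poincar\'e inequality. A similar use of the one-dimensional theory appears in the thin-domain results cited above. Second, we use the decay rate of each horizontal mode rather than the slowest one. Frequency $k$ is damped at rate at least $(\cM^2|k|)^{4/3}$, so one derivative in $x$ counts as three in $y$. With this weighting the effective dimension is four, $L^2$ is critical, and the estimates close without loss. Converting resolvent bounds into space-time bounds for this purpose is familiar from transition threshold problems for the Navier--Stokes equations \cite{CLWZ20,LWZ20}.

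For Theorem \ref{t:above}, we extract from a pseudomode of $H_k$ a thin rectangle on which the shear is negligible in a weak sense. There the equation is nearly one-dimensional, and a deep narrow well in $\phi$ widens without filling up.

Throughout, $\norm{\cdot}$ is the $L^2$ norm on the two-dimensional torus, and $a\asymp b$ means that $a/b$ is bounded above and below by positive constants. The dependence of generic constants $c,C$ is specified in each section. Theorem \ref{t:below} is proved in Section \ref{s:global}, Proposition \ref{p:size} in Section \ref{s:semigroup}, and Theorem \ref{t:above} in Section \ref{s:sharp}.

\section{Global existence below the threshold}\label{s:global}

We start with the local theory, which is essentially that of \cite{FM22}. We include the argument because $u$ is only bounded.

\begin{lemma}\label{l:local}
For $\phi_0\in L^2(\T^2)$, equation \eqref{eq:AKSE} has a unique maximal solution on an interval $[0,T^*)$. If $T^*<\infty$, then $\norm{\phi(t)}\to\infty$ as $t\to T^*$. If $\pa_x\phi_0\in L^2$, then $\pa_x\phi\in E_T$ for all $T<T^*$.
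\end{lemma}

\begin{proof}
The operator $u\pa_x$ is skew-symmetric. So for $T\le1$ the solution of $\pa_tg+Au\pa_xg+\Delta^2g+\Delta g=F$ satisfies
\[
\norm g_{E_T}\le C\big(\norm{g(0)}+\norm F_{L^1_tL^2}\big).
\]
The inequality $\norm{\nabla g}_{L^4}\le C\norm g^{1/4}\norm g_{H^2}^{3/4}$ gives
\[
\norm{\nabla g\cdot\nabla\tilde g}_{L^1_tL^2}\le CT^{1/4}\norm g_{E_T}\norm{\tilde g}_{E_T}.
\]
The contraction principle now yields existence for a time depending only on $\norm{\phi_0}$ and the periods, together with uniqueness and Lipschitz dependence on the data. This proves the first two claims.

Lipschitz dependence, applied to the horizontal translates of $\phi$, gives $\pa_x\phi\in L^\infty_tL^2\cap L^2_tH^2$. Products of two gradients of functions in this class lie in $L^2_tL^1\subset L^2_tH^{-2}$. Thus $\pa_t\pa_x\phi\in L^2_tH^{-2}$, and $\pa_x\phi\in E_T$.
\end{proof}

The last observation also shows that $\pa_t\phi\in L^2_tH^{-2}$, which justifies the energy identities below. In the rest of this section $C$ denotes an \emph{absolute} constant. We put $\mu=\Lambda^{1/4}$ and assume $\mu\ge\max\{1,L_2^{-1}\}$. Then, for $w\in H^1(\T_{L_2})$,
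\begin{equation}\label{eq:agmon}
\norm w_{L^\infty_y}^2\le L_2^{-1}\ny w^2+2\ny w\ny{w'}\le2\mu\ny w^2+\mu^{-1}\ny{w'}^2.
\end{equation}

\subsection{Decomposition of the solution and proof of Theorem \ref{t:below}}

Write
\[
f=\pn,\qquad h=\pz-\bar\phi,\qquad \psi=\pa_yh,\qquad G=\tfrac12\langle|\nabla f|^2\rangle,\qquad H=\Delta^2+Au\pa_x.
\]
Equation \eqref{eq:AKSE} is equivalent to the system
\begin{align}
&\pa_tf+Hf=-\Delta f-\psi\,\pa_yf-\tfrac12\big(|\nabla f|^2\big)_{\neq},\label{eq:f}\\
&\pa_th+\pa_y^4h+\pa_y^2h+\tfrac12\psi^2+G=-\frac{\dd\bar\phi}{\dd t}=\frac1{L_2}\int_{\T_{L_2}}\big(\tfrac12\psi^2+G\big)\,\dd y.\label{eq:h}
\end{align}

If $\langle g\rangle=0$, we expand $g=L_1^{-1/2}\sum_{k\in\cK}g_k(y)\e^{ikx}$ and set
\[
\norm g_\cX^2=\sum_{k\in\cK}\Big(\ny{\Delta_kg_k}^2+\Psi_k\ny{g_k}^2\Big),\qquad
\norm g_{\cY_T}^2=\sup_{[0,T]}\norm g^2+\int_0^T\norm g_\cX^2\,\dd t.
\]
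Testing with a constant function gives $\Psi_k\le k^4+|k|A\norm u_{L^\infty}$. Hence $\cX$ is the space $\{g\in H^2:\langle g\rangle=0\}$ with an equivalent norm. Its dual $\cX^*$ is taken with respect to the $L^2$ pairing. In terms of the frequency $(k,l)$, the norm $\norm g_\cX$ is the $L^2$ norm of the multiplier $\sigma^2$ applied to $g$, where
\begin{equation}\label{eq:sigma}
\sigma=\big((k^2+l^2)^2+\Psi_k\big)^{1/4}\ge\max\big\{(k^2+l^2)^{1/2},\ \mu,\ (\cM^2|k|)^{1/3}\big\}.
\end{equation}
In particular,
\begin{equation}\label{eq:basic}
\max\big\{\norm{\Delta g},\ \norm{\pa_y^2g},\ \mu\norm{\nabla g},\ \mu^2\norm g\big\}\le\norm g_\cX.
\end{equation}

Let $\eps\in(0,1)$, assume $\norm{\phi_0}\le\eps\cM$, and let $T<T^*$. Our \emph{bootstrap assumption} is
\begin{equation}\label{eq:H}
\norm{\e^{\eps\Lambda t}f}_{\cY_T}\le\eps\cM.\tag{H}
\end{equation}
It controls the forcing in \eqref{eq:h}. Indeed, let $\gamma(t)=\norm{G(t)}_{L^1_y}=(2L_1)^{-1}\norm{\nabla f(t)}^2$. We have $\norm{\nabla f}^2\le\norm f\norm{\Delta f}$ and $\norm{\nabla f}^2\le\mu^{-2}\norm f_\cX^2$, while \eqref{eq:ML} says that $L_1^{-1}\cM^2\le\mu^3$. Therefore
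\begin{equation}\label{eq:gamma}
\norm\gamma_{L^2(0,T)}\le\eps^2\mu^3,\qquad\norm\gamma_{L^1(0,T)}\le\eps^2\mu,\qquad\ny{h(0)}\le\eps\mu^{3/2}.
\end{equation}
The next lemma bounds the average, with no restriction on $L_2$.

\begin{lemma}\label{l:mean}
Let $\eps$ be smaller than an absolute constant, let $\mu$ be large in terms of $\eps$ and $L_2$, and assume \eqref{eq:H}. Set $\tau=\mu^{-4}$. Then, for $t\in[0,T]$,
\begin{equation}\label{eq:mean}
\ny{h(t)}\le C\eps\mu^{3/2}\quad\text{if }t\le\tau,\qquad\quad \ny{\psi(t)}\le C\eps\mu^{5/2}\quad\text{if }t\ge\tau.
\end{equation}
If $T^*=\infty$ and \eqref{eq:H} holds for every $T$, then $\limsup_{t\to\infty}\ny{\psi(t)}\le R_0(L_2)$.
\end{lemma}

\begin{proof}
\emph{Step 1: short times.} Since $h$ has mean zero, \eqref{eq:h} gives
\begin{equation}\label{eq:henergy}
\frac12\frac{\dd}{\dd t}\ny h^2+\ny{h_{yy}}^2=\ny{h_y}^2+\frac14\int h^2h_{yy}\,\dd y-\int Gh\,\dd y.
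\end{equation}
For $s\le\min\{T,\tau\}$ let $Z(s)^2=\sup_{[0,s]}\ny h^2+\int_0^s\ny{h_{yy}}^2\,\dd t$. We use $\ny{h_y}^2\le\ny h\ny{h_{yy}}$, $\norm h_{L^\infty}^2\le2\ny h\ny{h_y}$, and H\"older's inequality in time to get
\begin{equation}\label{eq:Z}
\int_0^s\ny{h_y}^2\,\dd t\le\mu^{-2}Z^2,\qquad\int_0^s\norm h_{L^\infty}^2\,\dd t\le2\mu^{-3}Z^2.
\end{equation}
By \eqref{eq:Z} and \eqref{eq:gamma}, the time integrals of the last two terms in \eqref{eq:henergy} are at most $C\mu^{-3/2}Z^3$ and $C\eps^2\mu^{3/2}Z$. So the continuous function $z=\mu^{-3/2}Z$ satisfies
\[
z^2\le C\big(\eps^2+\mu^{-2}z^2+z^3+\eps^2z\big),\qquad z(0)\le\eps.
\]
For $\mu$ large and $\eps$ small, continuity forces $z\le C\eps$. This is the first bound in \eqref{eq:mean}.

\emph{Step 2: long times.} Let $T\ge\tau$. By \eqref{eq:Z} there is $t_1\in(0,\tau)$ with $\ny{\psi(t_1)}\le C\eps\mu^{5/2}$. Differentiating \eqref{eq:h},
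\[
\psi_t+\psi_{yyyy}+\psi_{yy}=-\pa_y\big(\tfrac12\psi^2+G\big).
\]
The right side is in $L^2_tH^{-2}$, because $\psi^2$ and $G$ are in $L^2_tL^1_y$. Hence $\psi\in C([t_1,T];L^2)\cap L^2(t_1,T;H^2)$.

Following \cite{CEES93,Goo94}, we compare $\psi$ with a moving background function. Fix a smooth $\rho\ge0$ on $\T_{L_2}$ with integral one, supported in an interval of length at most $1/(4L_2)$. Let $B$ be the periodic function of mean zero with $B'=8(1-L_2\rho)$. A subscript $b$ denotes translation, as in $B_b(y)=B(y+b)$. Define $b(t)$ and $v$ by
\[
\dot b=\frac1{16L_2}\int\psi B_b'\,\dd y,\qquad b(t_1)=0,\qquad v=\psi-B_b.
\]
The equation for $b$ is globally Lipschitz in $b$. Since $v$ has mean zero, we have $\int\psi B_b'=\int vB_b'=-8L_2\int\rho_bv$. Also $\int v\psi\psi_y=\frac12\int B_b'v^2+\int vB_bB_b'$. Therefore
\begin{align*}
\frac12\frac{\dd}{\dd t}\ny v^2+\ny{v_{yy}}^2+4\ny v^2
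&=\ny{v_y}^2+4L_2\Big[\int\rho_bv^2-\Big(\int\rho_bv\Big)^2\Big]\\
&\quad-\int v\,(B''''+B''+BB')_b+\int Gv_y.
\end{align*}
The bracket is a variance. It is at most the squared oscillation of $v$ on the support of $\rho_b$, hence at most $(4L_2)^{-1}\ny{v_y}^2$. The first two terms on the right are thus bounded by
\[
2\ny{v_y}^2\le\tfrac12\ny{v_{yy}}^2+2\ny v^2.
\]
The third is at most $\ny v^2+C_B$, where $C_B$ depends only on $L_2$. By \eqref{eq:agmon} and interpolation, the fourth is at most
\[
C\gamma\big(\mu^{3/2}\ny v+\mu^{-1/2}\ny{v_{yy}}\big)\le\tfrac12\ny{v_{yy}}^2+C\mu^{-1}\gamma^2+C\mu^{3/2}\gamma\ny v.
\]
Altogether,
\begin{equation}\label{eq:v}
\frac{\dd}{\dd t}\ny v^2+2\ny v^2\le2C_B+C\mu^{-1}\gamma^2+C\mu^{3/2}\gamma\ny v.
\end{equation}
Let $S=\sup_{[t_1,T]}\ny v$. Integrating \eqref{eq:v} and using \eqref{eq:gamma}, we find
\[
S^2\le\ny{v(t_1)}^2+C_B+C\eps^4\mu^5+C\eps^2\mu^{5/2}S.
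\]
The second bound in \eqref{eq:mean} follows as soon as $\eps\mu^{5/2}\ge R_0:=\ny B+C_B^{1/2}$.

Finally, if \eqref{eq:H} holds for all $T$, then $v$ is bounded in $L^2_y$ and the last two terms of \eqref{eq:v} are integrable on $(t_1,\infty)$. Hence $\limsup_{t\to\infty}\ny v^2\le C_B$, which gives the last claim.
\end{proof}

In Subsection \ref{s:bootstrap} we find an absolute constant $C_0\ge1$ such that, for $\eps$ small and $\mu$ large, \eqref{eq:H} implies the \emph{bootstrap estimate}
\begin{equation}\label{eq:B}
\norm{\e^{\eps\Lambda t}f}_{\cY_T}\le C_0\norm{f(0)}.\tag{B}
\end{equation}
Granting this, we can prove the theorem.

\begin{proof}[Proof of Theorem \ref{t:below}]
Fix an absolute $\eps$, and then $\Lambda_0=\Lambda_0(L_2)$, so that Lemmas \ref{l:mean} and \ref{l:close} apply when $\Lambda\ge\Lambda_0$. Set $c_0=\eps/(2C_0)$.

The left side of \eqref{eq:H} is continuous in $T$ and is at most $\eps\cM/2$ at $T=0$. Whenever it is at most $\eps\cM$, it is at most $\eps\cM/2$ by \eqref{eq:B}. Hence \eqref{eq:H} and \eqref{eq:B} hold for all $T<T^*$.

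By \eqref{eq:mean} and the Poincar\'e inequality, $h$ is bounded in $L^2_y$ on $[0,T^*)$. By \eqref{eq:h}, \eqref{eq:gamma}, \eqref{eq:mean} and \eqref{eq:Z}, the mean $\bar\phi$ is bounded on bounded subsets of $[0,T^*)$. Lemma \ref{l:local} then gives $T^*=\infty$. Estimate \eqref{eq:decay} follows from \eqref{eq:B}, and \eqref{eq:ball} follows from \eqref{eq:B} and Lemma \ref{l:mean}.
\end{proof}

\subsection{Bootstrap estimates}\label{s:bootstrap}

The operator $H_k$ is the sum of a nonnegative self-adjoint operator and a bounded skew-adjoint one, so it is $m$-accretive. Wei's Gearhart--Pr\"uss theorem for $m$-accretive operators \cite[Theorem 1.3]{Wei21} then gives
\begin{equation}\label{eq:wei}
\norm{\e^{-tH_k}}_{L^2_y\to L^2_y}\le\e^{-t\Psi_k+\pi/2},\qquad t\ge0.
\end{equation}
We first turn this into a space-time estimate.

\begin{lemma}\label{l:linear}
There is an absolute constant $C_1\ge1$ such that, if $g\in E_T$ satisfies $\langle g\rangle=0$ and $\pa_tg+Hg=F_1+F_2$, then
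\[
\norm g_{\cY_T}\le C_1\big(\norm{g(0)}+\norm{F_1}_{L^1(0,T;L^2)}+\norm{F_2}_{L^2(0,T;\cX^*)}\big).
\]
\end{lemma}

\begin{proof}
Let $\Psi$ be the operator that multiplies the $k$th mode by $\Psi_k$. Split $g=p+q$, where
\[
\pa_tp+Hp+\Psi p=F_1+F_2,\quad p(0)=g(0),\qquad\quad \pa_tq+Hq=\Psi p,\quad q(0)=0.
\]
The identity $\frac12\frac{\dd}{\dd t}\norm p^2+\norm p_\cX^2=(F_1+F_2,p)$ gives the claimed bound for $p$.

Duhamel's formula, \eqref{eq:wei} and Young's convolution inequality give
\[
\norm{q_k}_{L^2(0,T;L^2_y)}\le\e^{\pi/2}\norm{p_k}_{L^2(0,T;L^2_y)}.
\]
The energy identity for $q_k$ then yields, for $t\le T$,
\[
\frac12\ny{q_k(t)}^2+\int_0^t\ny{\Delta_kq_k}^2\,\dd s\le\e^{\pi/2}\Psi_k\norm{p_k}_{L^2(0,T;L^2_y)}^2.
\]
Summing over $k$, we obtain $\norm q_{\cY_T}\le C\norm p_{\cY_T}$.
\end{proof}

The quantity $\cM$ enters through the first of the following inequalities.

\begin{lemma}\label{l:products}
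For $g\in\cX$ we have
\begin{align}
\norm{\nabla g}_{L^4}^2&\le C\cM^{-1}\norm g_\cX^2,\label{eq:L4}\\
\norm{\psi\,\pa_yg}_{\cX^*}&\le C\min\big\{\mu^{-3/2}\ny h,\ \mu^{-5/2}\ny\psi\big\}\norm g_\cX.\label{eq:coupling}
\end{align}
\end{lemma}

\begin{proof}
The Sobolev inequality $\norm w_{L^4(\T_L)}\le C\norm{(L^{-2}-\pa^2)^{1/8}w}_{L^2(\T_L)}$ holds with $C$ independent of $L$, by scaling. We apply it in $x$, exchange the norms by Minkowski's inequality, and apply it in $y$. This gives
\[
\norm{\nabla g}_{L^4}\le C\norm{(L_1^{-2}-\pa_x^2)^{1/8}(L_2^{-2}-\pa_y^2)^{1/8}\nabla g}.
\]
We have $L_1^{-1}\le|k|$ and $L_2^{-1}\le\mu$. So by \eqref{eq:sigma} the symbol on the right is at most
\[
C|k|^{1/4}\sigma^{1/4}\sigma\le C\cM^{-1/2}\sigma^2.
\]
This proves \eqref{eq:L4}.

By \eqref{eq:agmon} and \eqref{eq:basic}, $\norm{\pa_y^jg}_{L^2_xL^\infty_y}\le C\mu^{j-3/2}\norm g_\cX$ for $j=0,1$. Thus, for $w\in\cX$,
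\[
\Big|\int\psi g_yw\Big|\le\ny\psi\norm{g_y}_{L^2_xL^\infty_y}\norm w\le C\mu^{-5/2}\ny\psi\norm g_\cX\norm w_\cX.
\]
Alternatively, since $\psi=h_y$, we may integrate by parts first:
\[
\Big|\int\psi g_yw\Big|\le\ny h\big(\norm{g_{yy}}\norm w_{L^2_xL^\infty_y}+\norm{g_y}_{L^2_xL^\infty_y}\norm{w_y}\big)\le C\mu^{-3/2}\ny h\norm g_\cX\norm w_\cX.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:close}
If $\eps$ is smaller than an absolute constant and $\mu$ is large in terms of $\eps$ and $L_2$, then \eqref{eq:H} implies \eqref{eq:B} with $C_0=2C_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:f}, the function $g=\e^{\eps\Lambda t}f$ solves $\pa_tg+Hg=F_1+F_2$ with
\[
F_1=-\tfrac12\e^{-\eps\Lambda t}\big(|\nabla g|^2\big)_{\neq},\qquad F_2=\eps\Lambda g-\Delta g-\psi\,\pa_yg.
\]
By \eqref{eq:L4} and \eqref{eq:H},
\[
\norm{F_1}_{L^1(0,T;L^2)}\le C\cM^{-1}\norm g_{\cY_T}^2\le C\eps\norm g_{\cY_T}.
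\]
By \eqref{eq:sigma}, $\norm{\Lambda g}_{\cX^*}\le\norm g_\cX$ and $\norm{\Delta g}_{\cX^*}\le\mu^{-2}\norm g_\cX$. By \eqref{eq:coupling} and \eqref{eq:mean}, $\norm{\psi\pa_yg}_{\cX^*}\le C\eps\norm g_\cX$ for almost every $t\le T$. Lemma \ref{l:linear} therefore gives
\[
\norm g_{\cY_T}\le C_1\norm{f(0)}+C(\eps+\mu^{-2})\norm g_{\cY_T},
\]
and the last term can be absorbed.
\end{proof}

\section{Semigroup estimates and the size of the threshold}\label{s:semigroup}

Here we prove Proposition \ref{p:size}. Constants may depend on $L_1,L_2$ and $u$, but not on $A$ or $k$. The methods of this section are known. Part (a) is a compactness argument in the spirit of \cite{CKRZ08}. The lemma below uses the smoothed sign multiplier of \cite[Section 3]{CZDFM21}, which is attributed there to Gallay and to Li, Wei and Zhang; see also \cite{CZG23}. The rate $\Lambda\asymp A^{4/(m+4)}$ corresponds to the rate $\nu^{m/(m+4)}$ of \cite{CZDFM21,FSW22}.

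For $u$ as in part (b), let $N$ be the number of arcs. The function $\omega$ is continuous, positive and nondecreasing on $(0,L_2]$.

\begin{lemma}\label{l:resolvent}
Let $u$ be as in Proposition \ref{p:size}(b), and let $0<\delta\le L_2/(20N)$. Then
\begin{equation}\label{eq:upper}
\Psi_k\le C(k^4+\delta^{-4})+A|k|\omega(\delta).
\end{equation}
If moreover $A|k|\delta^4\omega(\delta)\ge1$, then $\Psi_k\ge c\delta^{-4}$.
\end{lemma}

\begin{proof}
For \eqref{eq:upper}, let $I$ be an interval of length $\delta$ with $\osc_Iu=\omega(\delta)$. Take for $g$ a fixed bump function rescaled to $I$, and take $\lambda=kAu(y_0)$ with $y_0\in I$.

For the lower bound, let $\ny g=1$, write $\lambda=kAc_*$, and set $F=(H_k-i\lambda)g$. Define $\kappa>0$ by $\ny F=\kappa^4\delta^{-4}$. We must bound $\kappa$ from below, so we may assume $\kappa\le1$. By \eqref{eq:real} and interpolation,
\[
\ny{g''}\le\ny{\Delta_kg}\le\kappa^2\delta^{-2},\qquad\ny{g'}\le\kappa\delta^{-1}.
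\]
The set $J=\{|u-c_*|\le\omega(\delta)/3\}$ is a union of at most $N$ closed intervals. Each has length less than $\delta$, by the definition of $\omega$. For $j=1,2$, let $J_j$ be the set of points at distance less than $j\delta$ from $J$. Then $|J_2|\le5N\delta$, and the first inequality in \eqref{eq:agmon} gives
\begin{equation}\label{eq:inside}
\int_{J_2}|g|^2\le5N\delta\big(L_2^{-1}+2\kappa\delta^{-1}\big)\le\tfrac14+10N\kappa.
\end{equation}

Let $\chi$ be the convolution of $\sign(u-c_*)\mathbf 1_{J_1^c}$ with a standard nonnegative mollifier supported in $(-\delta,\delta)$. Then $|\chi|\le1$ and $|\chi^{(j)}|\le C\delta^{-j}$. Since $u-c_*$ keeps its sign on any interval that avoids $J$, we have $\chi(u-c_*)\ge0$ everywhere and $\chi=\sign(u-c_*)$ outside $J_2$. The identity
\[
\operatorname{Im}(F,\chi g)=kA\int(u-c_*)\chi|g|^2+\operatorname{Im}\big(\Delta_kg,\,2\chi'g'+\chi''g\big)
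\]
therefore gives
\[
\tfrac13A|k|\omega(\delta)\int_{J_2^c}|g|^2\le C\kappa^2\delta^{-4}.
\]
By hypothesis, this implies $\int_{J_2^c}|g|^2\le C\kappa^2$. Adding \eqref{eq:inside}, we get $\frac34\le10N\kappa+C\kappa^2$, so $\kappa\ge c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:size}]
(a) Suppose that $u=c_*$ on a plateau. Taking $g$ smooth and supported there, and $\lambda=kAc_*$, bounds $\Psi_k$ independently of $A$. So $\cM$ is bounded.

Now suppose that there is no plateau. Since $\Psi_k^{3/8}|k|^{-1/2}\ge|k|$, it suffices to show that $\Psi_k\to\infty$ for each fixed $k$. If this fails, there are $A_n\to\infty$, $c_n\in\R$ and $g_n$ with $\ny{g_n}=1$ such that
\[
\Delta_k^2g_n+ikA_n(u-c_n)g_n
\]
is bounded in $L^2_y$. By \eqref{eq:real}, $g_n$ is bounded in $H^2$. Hence $(u-c_n)g_n\to0$ in $H^{-2}$, and pairing with $g_n$ shows that $c_n$ is bounded. Along a subsequence, $c_n\to c_*$ and $g_n\to g$ uniformly. Then $g$ is continuous, $\ny g=1$, and $(u-c_*)g=0$ almost everywhere. An interval on which $g\ne0$ is a plateau, which is a contradiction.

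(b) Note that $\ell\to0$ as $A\to\infty$. If $|k|\ge\ell^{-1}$, then $\Psi_k^{3/8}|k|^{-1/2}\ge|k|\ge\ell^{-1}$. If $|k|\le\ell^{-1}$, put $\delta=(\ell^3/|k|)^{1/4}\ge\ell$. For large $A$ we have $\delta\le L_2/(20N)$ for all such $k$, and
\[
A|k|\delta^4\omega(\delta)\ge A\ell^3\omega(\ell)=1.
\]
Lemma \ref{l:resolvent} gives $\Psi_k\ge c|k|\ell^{-3}$, so that
\[
\Psi_k^{3/8}|k|^{-1/2}\ge c\,\ell^{-9/8}|k|^{-1/8}\ge c\,\ell^{-1}.
\]
Conversely, for large $A$ there is $k\in\cK\cap[\ell^{-1},2\ell^{-1}]$. For this $k$, \eqref{eq:upper} with $\delta=\ell$ gives $\Psi_k\le C\ell^{-4}$. Hence $\cM\le C\ell^{-1}$.

(c) An interval centered at a critical point of order $m$ shows that $\omega(\delta)\le C\delta^m$. On the other hand, $|u'(y)|\ge c\,d(y)^{m-1}$, where $d$ is the distance to the finite critical set. Every interval of length $\delta$ contains a subinterval of length $c\delta$ on which $d\ge c\delta$. Thus $\omega(\delta)\asymp\delta^m$, and (b) gives $\cM\asymp A^{1/(m+3)}$. Lemma \ref{l:resolvent} with $\delta=C(A|k|)^{-1/(m+4)}$ gives, for large $A$,
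\[
\Psi_k\asymp k^4+(A|k|)^{4/(m+4)}.
\]
The estimate for $\Lambda$ follows.
\end{proof}

\section{Optimality of the threshold}\label{s:sharp}

We now prove Theorem \ref{t:above}. The first lemma locates an interval on which the shear is nearly constant in a negative Sobolev norm.

\begin{lemma}\label{l:flat}
Let $k\in\cK$, $\delta=\Psi_k^{-1/4}$ and $0<d\le\min\{\delta/7,L_2/2\}$. There are an interval $I$ of length $d$ and a number $c_*\in\R$ such that, with $C$ absolute,
\[
\Big|\int_Ik(Au-c_*)\zeta\,\dd y\Big|\le C\delta^{-2}d^{1/2}\norm{\zeta''}_{L^2(I)}\qquad\text{for all }\zeta\in H^2_0(I).
\]
\end{lemma}

\begin{proof}
Choose $g$ with $\ny g=1$ and $\lambda=kc_*$ such that $F=(H_k-i\lambda)g$ satisfies $\ny F\le2\delta^{-4}$. By \eqref{eq:real} and interpolation, the function
\[
q=\delta^8|F|^2+\delta^4|\Delta_kg|^2+\delta^4|g''|^2+\delta^2|g'|^2
\]
has integral at most $10$. Averaging over all intervals of length $d$, we find one, $I$, with $\int_Iq<11\int_I|g|^2$. Multiply $g$ by a constant so that $\int_I|g|^2=d$. Then $\int_Iq\le11d$.

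We have $|g|=1$ at some point of $I$, and $\int_I|g'|\le\sqrt{11}\,d/\delta\le\frac12$. So $|g|\ge\frac12$ on $I$. Moreover,
\[
\norm{g'}_{L^\infty(I)}\le d^{-1/2}\norm{g'}_{L^2(I)}+d^{1/2}\norm{g''}_{L^2(I)}\le C\delta^{-1}.
\]
In the rest of the proof all norms are taken on $I$. For $\zeta\in H_0^2(I)$ we have
\[
\norm\zeta_{L^2}\le d\norm{\zeta'}_{L^2}\le d^2\norm{\zeta''}_{L^2},\qquad \norm\zeta_{L^\infty}\le d^{3/2}\norm{\zeta''}_{L^2}.
\]
Hence $w=\zeta/g\in H_0^2(I)$ satisfies $\norm w_{L^2}\le2d^2\norm{\zeta''}_{L^2}$ and
\[
\norm{w''}_{L^2}\le C\big(\norm{\zeta''}_{L^2}+\delta^{-1}\norm{\zeta'}_{L^2}+\delta^{-2}\norm\zeta_{L^2}+\norm{g''}_{L^2}\norm\zeta_{L^\infty}\big)\le C\norm{\zeta''}_{L^2}.
\]
Since $|k|d\le|k|\delta\le1$, we also have $\norm{\Delta_kw}_{L^2}\le C\norm{\zeta''}_{L^2}$. Multiply $ik(Au-c_*)g=F-\Delta_k^2g$ by $w$ and integrate by parts. This gives
\[
\Big|\int_Ik(Au-c_*)\zeta\Big|\le\norm F_{L^2}\norm w_{L^2}+\norm{\Delta_kg}_{L^2}\norm{\Delta_kw}_{L^2}\le Cd^{1/2}\big(\delta^{-4}d^2+\delta^{-2}\big)\norm{\zeta''}_{L^2},
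\]
and the claim follows because $d\le\delta$.
\end{proof}

The growth comes from the one-dimensional equation
\begin{equation}\label{eq:W}
W_s+W_{\eta\eta\eta\eta}+\tfrac12W_\eta^2=0,\qquad\eta\in\R.
\end{equation}
Let $\theta(z)=(2\pi)^{-1/2}\e^{-z^2/2}$, and fix $W_0\in C_c^\infty(\R)$ with $\int W_0\theta=-3$. For $a\in\R$, let $W(s,\eta;a)$ be the solution of \eqref{eq:W} with datum $aW_0$. The next proof is a moving version of the test function method of \cite{MP01}; see \cite{CT06} for its use on the stationary KSE.

\begin{lemma}\label{l:growth}
The solution $W$ is global, and $(s,a)\mapsto W(s,\cdot\,;a)$ is smooth from $[0,\infty)\times\R$ to $H^j(\R)$ for every $j$. Moreover, $\norm{W(s,\cdot\,;1)}_{L^2(\R)}\to\infty$ as $s\to\infty$.
\end{lemma}

\begin{proof}
The usual contraction argument gives local well-posedness in $H^1(\R)$, persistence of higher regularity, and smooth dependence on the data. The norm $\norm{W_\eta}_{L^2}$ does not increase, since $\int W_\eta^2W_{\eta\eta}=0$. Duhamel's formula and the $L^1$--$L^2$ bound for $\e^{-s\pa_\eta^4}$ then give
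\[
\norm{W(s)}_{L^2}\le\norm{aW_0}_{L^2}+Cs^{7/8}\norm{aW_0'}_{L^2}^2.
\]
So $W$ is global.

Now take $a=1$. Let $r=(1+4s)^{1/4}$, $z=\eta/r$ and $\rho=r^{-1}\theta(z)$. Since $\dot r=r^{-3}$, we have $\rho_s=-\pa_\eta(r^{-3}z\rho)$. Also $\rho_{\eta\eta\eta}=r^{-3}(3z-z^3)\rho$. Integrating by parts and completing the square,
\[
\frac{\dd}{\dd s}\int W\rho\,\dd\eta=\int\Big(r^{-3}(4z-z^3)W_\eta-\tfrac12W_\eta^2\Big)\rho\,\dd\eta\le\frac{r^{-6}}2\int(4z-z^3)^2\theta\,\dd z=\frac72\,r^{-6}.
\]
As $\int_0^\infty r^{-6}\,\dd s=\frac12$, we get $\int W\rho\le-3+\frac74\le-1$ for all $s$. By the Cauchy--Schwarz inequality,
\[
\norm{W(s)}_{L^2}\ge\norm\rho_{L^2}^{-1}=(1+4s)^{1/8}\norm\theta_{L^2}^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:above}]
By Lemma \ref{l:growth}, we can fix $S=S(K)$ such that
\begin{equation}\label{eq:S}
\norm{W(S,\cdot\,;1)}_{L^2}\ge6K\norm{W_0}_{L^2}+3.
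\end{equation}
We will choose $R\ge1$ large and then $\eps\in(0,1)$ small, both depending only on $K,L_1,L_2$. Constants $C$ may depend on $K$, but not on $R,\eps,u$ or $A$.

\emph{Step 1: rescaling.} Let $k>0$ attain the minimum that defines $\cM$, and let $\delta=\Psi_k^{-1/4}$. Then
\[
\cM=\delta^{-3/2}k^{-1/2},\qquad\delta\le k^{-1}\le L_1/(2\pi).
\]
Put $r=\eps\delta$ and $\alpha=kr\le\eps$. If $\eps$ is small in terms of $R,L_1,L_2$, then $r\le1$ and Lemma \ref{l:flat} applies with $d=2Rr$. It provides $c_*$ and $I=(y_0-Rr,y_0+Rr)$. We write
\[
\phi(t,x,y)=r^{-2}\Phi(s,\xi,\eta),\qquad s=r^{-4}t,\quad\xi=k(x-c_*t),\quad\eta=(y-y_0)/r.
\]
The new periods are $kL_1\ge2\pi$ and $L_2/r\ge4R$. Norms of functions of $(\xi,\eta)$ are taken on this new torus, so that
\begin{equation}\label{eq:scale}
\norm{\phi(t)}=\eps^{-3/2}\cM\norm{\Phi(s)},\qquad\norm{\pn(t)}=\eps^{-3/2}\cM\norm{\Phi_{\neq}(s)}.
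\end{equation}
Set $\nabla_\alpha=(\alpha\pa_\xi,\pa_\eta)$, $\Delta_\alpha=\nabla_\alpha\cdot\nabla_\alpha$ and $V(\eta)=kr^4\big(Au(y_0+r\eta)-c_*\big)$. Equation \eqref{eq:AKSE} becomes
\begin{equation}\label{eq:Phi}
\Phi_s+V\Phi_\xi+\Delta_\alpha^2\Phi+r^2\Delta_\alpha\Phi+\tfrac12|\nabla_\alpha\Phi|^2=0,
\end{equation}
and Lemma \ref{l:flat} becomes
\begin{equation}\label{eq:V}
\Big|\int V\zeta\,\dd\eta\Big|\le C\eps^2R^{1/2}\norm{\zeta''}_{L^2}\qquad\text{for }\zeta\in H_0^2(-R,R).
\end{equation}

\emph{Step 2: an approximate solution.} Fix cutoffs $a\in C_c^\infty(0,\pi)$ and $\chi\in C_c^\infty(-1,1)$ with values in $[0,1]$, such that $a=1$ on $[1,2]$ and $\chi=1$ on $[-\frac12,\frac12]$. For $0\le s\le S$ let
\[
\Theta(s,\xi,\eta)=\chi(\eta/R)\,W(s,\eta;a(\xi)).
\]
This function is supported in $(0,\pi)\times(-R,R)$, so we may regard it as a function on the torus. Each of its derivatives is bounded in $L^2\cap L^\infty$, uniformly in $s$ and $R$.

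Let $\cH$ be the Hilbert space with norm $\norm w_\cH^2=\norm w^2+\norm{w_\xi}^2$. The residual
\[
\cR_0=\Theta_s+\Theta_{\eta\eta\eta\eta}+\tfrac12\Theta_\eta^2
\]
vanishes for $|\eta|<R/2$. The functions $W(s,\cdot\,;a)$ and $\pa_aW(s,\cdot\,;a)$, for $(s,a)\in[0,S]\times[0,1]$, form a compact subset of each $H^j(\R)$, so their tails are uniformly small. Hence
\[
\beta(R):=\sup_{[0,S]}\norm{\cR_0}_\cH\to0\qquad\text{as }R\to\infty.
\]
Substituting $\Theta$ in the left side of \eqref{eq:Phi} gives $V\Theta_\xi+\cR$, where
\[
\cR=\cR_0+(\Delta_\alpha^2-\pa_\eta^4)\Theta+r^2\Delta_\alpha\Theta+\tfrac12\alpha^2\Theta_\xi^2,\qquad\norm\cR_\cH\le\beta(R)+C\eps^2(1+L_1^2).
\]

\emph{Step 3: the error.} Let $\Phi$ solve \eqref{eq:Phi} with $\Phi(0)=\Theta(0)$. Then $w=\Phi-\Theta$ satisfies $w(0)=0$ and
\[
w_s+Vw_\xi+\Delta_\alpha^2w=-r^2\Delta_\alpha w-\nabla_\alpha\Theta\cdot\nabla_\alpha w-\tfrac12|\nabla_\alpha w|^2-V\Theta_\xi-\cR.
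\]
We pair this equation with $w$ in $\cH$, as Lemma \ref{l:local} permits. The term $Vw_\xi$ drops out because $V$ does not depend on $\xi$. Put $E=\norm w_\cH$ and $D=\norm{\Delta_\alpha w}_\cH$, so that $\norm{\nabla_\alpha w}_\cH^2\le ED$ and $\norm{w_{\eta\eta}}_\cH\le D$.

The first two terms on the right contribute at most $ED+CE^{3/2}D^{1/2}$, and the last contributes at most $\norm\cR_\cH E$.

Both periods are at least one. Hence $\norm F_{L^\infty_\xi L^2_\eta}\le C\norm F_\cH$ and $\norm F_{L^2_\xi L^\infty_\eta}\le C(\norm F+\norm{F_\eta})$ for any $F$. The quadratic term therefore contributes at most
\[
\sum_{j=0}^1\norm{\nabla_\alpha w}_{L^\infty_\xi L^2_\eta}\norm{\nabla_\alpha\pa_\xi^jw}\norm{\pa_\xi^jw}_{L^2_\xi L^\infty_\eta}\le CED\big(E+(ED)^{1/2}\big).
\]

For the remaining term, apply \eqref{eq:V} to $\zeta=\Theta_\xi w$ and to $\zeta=\Theta_{\xi\xi}w_\xi$ at fixed $\xi$, and integrate over $\xi\in(0,\pi)$. This gives
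\[
|(V\Theta_\xi,w)_\cH|\le C\eps^2R^{1/2}(E+D).
\]
By Young's inequality, all powers of $D$ are absorbed by the dissipation $D^2$. We are left with
\[
\frac{\dd}{\dd s}E^2\le C(E^2+E^6)+C\big(\beta(R)^2+\eps^4R+\eps^4(1+L_1^2)^2\big),\qquad E(0)=0.
\]
Choose $R$ large and then $\eps$ small. Gr\"onwall's inequality and continuity give $E\le1$ for as long as $s\le S$ and the solution exists. By Lemma \ref{l:local}, the solution then exists on all of $[0,S]$.

\emph{Step 4: conclusion.} We may assume that $R$ was chosen so large that $\chi(\cdot/R)=1$ on the support of $W_0$, and that $\chi(\cdot/R)W(S,\cdot\,;1)$ has at least half the $L^2$ norm of $W(S,\cdot\,;1)$. Then
\[
0<\norm{\Phi(0)}\le2\norm{W_0}_{L^2},\qquad \norm{\Theta(S)}\ge\tfrac12\norm{W(S,\cdot\,;1)}_{L^2}.
\]
The support of $\Theta$ covers at most half of the period in $\xi$. By the Cauchy--Schwarz inequality, $\norm{\langle\Theta\rangle}^2\le\frac12\norm\Theta^2$, and so $\norm{\Theta_{\neq}}^2\ge\frac12\norm\Theta^2$. With \eqref{eq:S} we obtain
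\[
\norm{\Phi_{\neq}(S)}\ge\tfrac13\norm{W(S,\cdot\,;1)}_{L^2}-1\ge2K\norm{W_0}_{L^2}\ge K\norm{\Phi(0)}.
\]
In view of \eqref{eq:scale}, the theorem holds with $t_*=r^4S$ and $C_K=2\eps^{-3/2}\norm{W_0}_{L^2}$.
\end{proof}

\end{document}
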